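\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{Coagulation with limited aggregations and several types of arms, beyond gelation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill $\Box$\medskip}
\def\N{\mathbb{N}}
\def\one{{\bf 1}}
\def\rd{{\rm d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\maketitle

\begin{abstract}
We study coagulation equations in which particles carry arms of $d$ types, and an arm of type $i$ binds to an arm of type $j$ at rate $K_{ij}$, both being consumed. This framework contains the two models of Bertoin and the mating model of Normand. Assuming only that the mean number of arms is finite, we construct a global solution and express every solution as a sum over trees, whose parameters solve a finite-dimensional system. We prove uniqueness for all times, past gelation, whenever gelation is not instantaneous, and in particular for finite second moments. When $d\leq 2$, or when $K$ has a positive diagonal, uniqueness holds with no further condition on the initial data.
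\vskip 2mm

\noindent {\bf Keywords:} Coagulation equations, gelation, generating function, Perron--Frobenius theory, relative entropy.

\noindent{\bf A.M.S. Classification.} Primary: 34A34; Secondary: 82C23, 82D60.
\end{abstract}

\section{Introduction}

Smoluchowski's equations \cite{Smol} model a medium in which particles merge two at a time, at a rate depending on their masses; see the survey \cite{Aldous}. Bertoin \cite{Bertoin} introduced variants in which mergers use up potential links, called arms. In his symmetric model, two particles with $a$ and $a'$ arms merge at rate $aa'$ and lose one arm each. Start from particles of unit mass, with arms distributed according to a measure $\mu$ with unit mean and finite second moment, and put $\nu(a)=(a+1)\mu(a+1)$. He proved that the concentration of particles with $a\geq1$ arms and mass $m$ is
\begin{equation}\label{B}
c_t(a,m)=\frac{(a+m-2)!}{a!\,m!}\,t^{m-1}(1+t)^{-(a+m-1)}\nu^{*m}(a+m-2)
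\end{equation}
until the second moment explodes. This explosion marks gelation, the formation of infinite particles. He also solved an oriented model, which does not gel.

These results have been extended in two directions. Normand and Zambotti \cite{NZ} proved that the symmetric model has a unique solution for all times and for general initial data. Merle and Normand \cite{MN} then showed, in a microscopic version of the model, that typical clusters remain critical after gelation. In the other direction, Normand \cite{Normand} considered male and female arms. He obtained existence and uniqueness up to gelation, when the two sexes are equally abundant and second moments are finite. This mating model is mentioned in \cite{NZ} as a further case to be treated after gelation. To our knowledge, no uniqueness result past gelation is known with several types of arms. The related works on multicomponent kernels concern the period before gelation \cite{HKS}, or Flory's equation \cite{HP,AIM}, in which the gel keeps reacting and conservation laws close the system.

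Here we allow any number $d$ of types and any symmetric matrix $K$ of binding rates. In Section 2 we show that a global solution exists as soon as the mean number of arms is finite, and that every solution is given by a generalization of \eqref{B} (Theorem \ref{T1}). Its parameters obey a finite-dimensional system, which contains the constraint that a certain nonnegative matrix has spectral radius at most $1$. The constraint is saturated at all times after gelation.

Section 3 contains our main result, Theorem \ref{T2}: \emph{the global solution is unique if gelation is not instantaneous, or if every type with an infinite second moment can bind to a type that occurs at least twice on some initial particle.} This covers finite second moments for all $d$ and $K$. It covers all initial data when $K$ has a positive diagonal or $d\leq2$, and so settles the mating model. One degenerate situation remains open, in which $d\geq3$ and both conditions fail. We do not treat an infinite initial number of arms, which \cite{NZ} allows for $d=1$.

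With one type, criticality is a scalar equation for a scalar unknown, and this is how uniqueness is proved in \cite{NZ}. With several types it only confines the unknown to a hypersurface, along which it moves in the direction of a Perron--Frobenius eigenvector. That eigenvector need not be unique or depend on the unknown in a Lipschitz way. We deal with this at positive times by a symmetry under reversal of paths, and at time $0$ by a relative entropy between two solutions.

Several ideas come from earlier work. The use of generating functions and characteristics follows \cite{Bertoin,Normand,NZ}, and equation \eqref{perron} below is the multitype form of a key identity of \cite{NZ}. Tree expansions go back to Stockmayer \cite{Stock}; see \cite{BK} for their link with Hamilton--Jacobi equations. A flow driven by a Perron--Frobenius eigenvector was found by Yeo \cite{Yeo} in frozen percolation. There the rate of new bonds does not depend on the types, and uniqueness is deduced from the one-type equation. Relative entropy is a standard way of comparing two evolutions \cite{Yau}.

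\section{The model with several types of arms}

\subsection{Setting}

Fix $d\geq1$ and a symmetric $d\times d$ matrix $K$ with nonnegative entries and no zero row. A particle is a pair $(a,m)\in\N^d\times\N^*$, where $a_i$ is its number of free arms of type $i$ and $m$ is its mass. With $(e_i)$ the canonical basis, the transition
$$\{(a,m),(a',m')\}\longrightarrow(a+a'-e_i-e_j,\,m+m')$$
has rate $K_{ij}a_ia'_j$. Write $\langle c_t,f\rangle=\sum_{a,m}f(a,m)c_t(a,m)$, and let $A_t=\langle c_t,a\rangle$ be the vector of mean numbers of arms. The concentrations evolve according to
\begin{equation}\label{ODE}
\frac{\rd}{\rd t}c_t(a,m)=\frac12\sum_{i,j}K_{ij}\sum_{\substack{a'+a''=a+e_i+e_j\\ m'+m''=m}}a'_ia''_j\,c_t(a',m')c_t(a'',m'')-c_t(a,m)\,a\cdot KA_t .
\end{equation}
A \emph{solution} is a nonnegative family such that $\int_0^t|A_s|^2\rd s<\infty$ for all $t$ and \eqref{ODE} holds in integrated form. \emph{Throughout, we assume that $\langle c_0,1+|a|\rangle<\infty$ and that all coordinates of $A_0$ are positive.}

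The symmetric model is the case $d=1$. The mating model is the case $d=2$, $K_{11}=K_{22}=0$, $K_{12}=1$. It reduces to the oriented model when each particle has exactly one arm of type $2$.

Subscripts $i,j,k,l$ always refer to types, and the time variable is often omitted. Inequalities between vectors or matrices are entrywise, $\one=(1,\ldots,1)$, $x^a=\prod_i x_i^{a_i}$, and $0\cdot\infty=0$. We set
$$g_0(x,y)=\langle c_0,x^ay^m\rangle,\qquad g(x)=g_0(x,1)=\sum_a\mu(a)x^a,\qquad H(x)=\nabla^2g(x).$$
The gradient $\nabla g$ is continuous on $[0,1]^d$, whereas $H$ may have infinite entries. To a solution we attach
$$\lambda_i(t)=\exp\Big(-\int_0^t(KA_s)_i\,\rd s\Big),\qquad S_t=\int_0^t\Lambda_sK\Lambda_s\,\rd s,\qquad p_t=\Lambda_t^{-1}A_t,\qquad \xi_t=\lambda_t+S_tp_t,$$
where $\Lambda={\rm diag}(\lambda)$. Note that $\dot\lambda=-\dot Sp$.

\begin{lemma}\label{L1}
The functions $p$ and $\xi$ are non-increasing. In particular $\xi_t\in(0,1]^d$.
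\end{lemma}

\proof The gain and loss terms in \eqref{ODE} have total sums $\frac12A\cdot KA$ and $A\cdot KA$, which are locally integrable. So we may sum \eqref{ODE} against bounded functions. For $x=\one-\varepsilon e_i$ and $b=\nabla_x\langle c_t,x^a\rangle\leq A$, this gives
$$\frac{\rd}{\rd t}\langle c_t,1-x^a\rangle=-\frac12(A-b)\cdot K(A-b)-\varepsilon(KA)_ib_i\leq-\varepsilon(KA)_ib_i .$$
Integrate, divide by $\varepsilon$ and let $\varepsilon\downarrow0$. By monotone convergence, $A_i(t)+\int_0^t(KA)_iA_i\,\rd s$ is non-increasing, and hence so is $A_i/\lambda_i$. Finally, for $s<t$,
$$\xi_s-\xi_t=S_s(p_s-p_t)+\int_s^t\dot S_u(p_u-p_t)\,\rd u\geq0 .$$
\QED

\subsection{A first order PDE}

Let ${\cal T}_n$ be the set of trees with vertex set $\{1,\ldots,n\}$. For a symmetric matrix $S\geq0$, define the formal series
\begin{equation}\label{trees}
G_S(x,y)=\sum_{n\geq1}\frac1{n!}\sum_{\tau\in{\cal T}_n}\ \prod_{\{u,v\}\in\tau}(\nabla_{u}\cdot S\nabla_{v})\prod_{v=1}^ng_0(x^{(v)},y)\Big|_{x^{(1)}=\cdots=x^{(n)}=x},
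\end{equation}
where $\nabla_v$ is the gradient in $x^{(v)}$. The coefficient of $x^ay^m$ is denoted by $\gamma_S(a,m)$. It is a polynomial with nonnegative coefficients in the entries of $S$. We shall evaluate $G_S$ by means of the equation
\begin{equation}\label{fix}
\xi=\lambda+S\nabla g(\xi),\qquad \xi\in[0,1]^d,
\end{equation}
where $\lambda$ has positive coordinates.

\begin{lemma}\label{L2}
{\rm (i)} If $t\mapsto S_t$ is absolutely continuous and $S_0=0$, then $G_{S_t}$ is the unique series divisible by $y$ that solves $\partial_tG=\frac12\nabla G\cdot\dot S\,\nabla G$ with initial value $g_0$.

\noindent{\rm (ii)} The series $P=\nabla G_S$ satisfies $P=\nabla g_0(x+SP,y)$, and
$$\rd G_S=P\cdot\rd x+\tfrac12P\cdot(\rd S)P+\partial_yg_0(x+SP,y)\,\rd y.$$

\noindent{\rm (iii)} If \eqref{fix} has a solution, then $\xi=\lambda+S\nabla G_S(\lambda,1)$ is its smallest solution, and $\nabla G_S(\lambda,1)=\nabla g(\xi)$.
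\end{lemma}

\proof (i) Differentiating \eqref{trees} in $t$ selects an edge. Removing this edge leaves an unordered pair of trees, which gives the PDE. Uniqueness follows by induction on the power of $y$.

(ii) The iteration $P^{(0)}=0$, $P^{(n+1)}=\nabla g_0(x+SP^{(n)},y)$ increases coefficientwise and stabilizes modulo each power of $y$. Its limit $P$ solves the stated equation. The series $g_0(x+SP,y)-\frac12P\cdot SP$ has the stated differential, because the terms in $\rd P$ cancel. By (i), applied to the path $t\mapsto tS$, it equals $G_S$.

(iii) Evaluating the iteration at $(\lambda,1)$ shows that $P(\lambda,1)$ is the smallest $p\in[0,\infty]^d$ with $p=\nabla g(\lambda+Sp)$. If $\xi'$ solves \eqref{fix}, then $\nabla g(\xi')$ is such a $p$. \QED

For a matrix $M$ with entries in $[0,\infty]$, let $\rho(M)$ be the supremum over $n$ of the spectral radii of the truncated matrices $M\wedge n$. It is non-decreasing and lower semicontinuous in $M$, and $\rho(M)\geq1$ if $Mv\geq v$ for some nonzero $v\geq0$. In particular $\rho(SH(\xi))$ is lower semicontinuous in $(S,\xi)$.

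Write $j\to l$ when $M_{jl}>0$, and call \emph{classes} the strongly connected components of this graph. A type is \emph{below} a class $J$ if it lies outside $J$ and can be reached from $J$. Then $\rho(M)$ is the largest of the $\rho(M_{JJ})$, and the blocks $M_{JJ}$ are finite when $\rho(M)<\infty$.

Suppose that $\xi$ solves \eqref{fix} and $M=SH(\xi)$. We shall use the following observation twice.
\begin{quote}
$(*)$ If for each $j\in J$ the series $(S\nabla g(x))_j$ has degree at most $1$ in the variables $x_J$, then $\rho(M_{JJ})<1$.
\end{quote}
Indeed, in that case $M_{JJ}\xi_J\leq(S\nabla g(\xi))_J=\xi_J-\lambda_J$.

The next lemma is the classical extinction criterion for multitype branching processes \cite{Harris}. We include a proof because the means may be infinite.

\begin{lemma}\label{L3}
A solution $\xi$ of \eqref{fix} is the smallest one if and only if $\rho(SH(\xi))\leq1$.
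\end{lemma}

\proof Put $M=SH(\xi)$. If $\rho(M)>1$, the same inequality holds for some polynomial truncation of $g$. Let $v\geq0$ be a corresponding Perron vector. For small $\varepsilon$ we have $S(\nabla g(\xi)-\nabla g(\xi-\varepsilon v))\geq\varepsilon v$. So the monotone map in \eqref{fix} sends $\xi-\varepsilon v$ to a smaller vector, and iterating it produces a solution smaller than $\xi$.

Now suppose that $\rho(M)\leq1$ and that $\xi-v$ is a solution, with $v\geq0$ and $v\neq0$. By convexity along the segment,
$$v=S(\nabla g(\xi)-\nabla g(\xi-v))\leq Mv.$$
Choose a class $J$ such that $v_J\neq0$ and $v$ vanishes below $J$. Then $v_J\leq M_{JJ}v_J$. By the Perron--Frobenius theorem, $\rho(M_{JJ})=1$, equality holds, and $v_J$ has positive coordinates. Equality forces $(S\nabla g)_J$ to be affine on the segment, hence of degree at most $1$ in $x_J$. This contradicts $(*)$. \QED

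\subsection{Explicit solutions}

We can now replace \eqref{ODE} by the following system for $\lambda_t$, $S_t$ and $\xi_t\in[0,1]^d$, started from $\lambda_0=\one$ and $S_0=0$:
\begin{equation}\label{sys}
\dot S=\Lambda K\Lambda,\qquad\dot\lambda=-\dot S\,\nabla g(\xi),\qquad\xi=\lambda+S\nabla g(\xi),\qquad\rho(SH(\xi))\leq1 .
\end{equation}
The first two equations are understood in integrated form, and the other two conditions must hold at every time.

\begin{theorem}\label{T1}
The system \eqref{ODE} has a solution on $[0,\infty)$. Its solutions are exactly the families
\begin{equation}\label{formula}
c_t(a,m)=\lambda_t^a\,\gamma_{S_t}(a,m),
\end{equation}
where $(\lambda,S,\xi)$ solves \eqref{sys}. For each of them, $\xi$ is continuous and non-increasing, $p=\nabla g(\xi)$, and, as Stieltjes measures,
\begin{equation}\label{perron}
\rd\xi=S\,\rd p,\qquad\rd p=H(\xi)\,\rd\xi .
\end{equation}
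\end{theorem}

\proof Let $c$ solve \eqref{ODE}. The loss term disappears from the equation for $\lambda_t^{-a}c_t(a,m)$, and what remains is the PDE of Lemma \ref{L2}(i). This proves \eqref{formula}, and hence $p_t=\nabla G_{S_t}(\lambda_t,1)$. Lemmas \ref{L1}, \ref{L2} and \ref{L3} then give $p=\nabla g(\xi)$ and \eqref{sys}.

Conversely, let $(\lambda,S,\xi)$ solve \eqref{sys}. Then $\lambda$ stays positive. By Lemmas \ref{L2} and \ref{L3}, the family \eqref{formula} has $\langle c_t,a\rangle=\Lambda_t\nabla g(\xi_t)$, and reversing the computation gives \eqref{ODE}.

The one-sided limits of $\xi$ at $t$ solve \eqref{fix} for $(\lambda_t,S_t)$. They satisfy the spectral bound by lower semicontinuity, so they equal $\xi_t$ by Lemma \ref{L3}. The first identity in \eqref{perron} follows from $\xi=\lambda+Sp$ and $\dot\lambda=-\dot Sp$. The second follows by applying the chain rule to each monomial of $\nabla g$ and summing, all terms having the same sign.

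For existence, fix $n$ and start from $\xi=\one$. On each interval $[k/n,(k+1)/n)$, keep $\xi$ constant and solve the first two equations of \eqref{sys}. The third one is then preserved. At time $(k+1)/n$, replace $\xi$ by the smallest solution of \eqref{fix}. The resulting functions $\lambda^n,S^n$ are uniformly Lipschitz, the $\xi^n$ are non-increasing, and
$$\rho\big(S^n_{\lfloor nt\rfloor/n}H(\xi^n_t)\big)\leq1.$$
By the theorems of Arzel\`a--Ascoli and Helly, a subsequence converges at every time. The limit solves \eqref{sys}, by dominated convergence and lower semicontinuity. \QED

Lemma \ref{L2}(ii) shows that the mass at time $t$ is $\langle c_t,m\rangle=\langle c_0,m\,\xi_t^a\rangle$. We therefore define the \emph{gelation time} by $\Gamma=\sup\{t:\xi_t=\one\}$. Let $S^\circ$ be obtained by solving the first two equations of \eqref{sys} with $\xi\equiv\one$.

\begin{corollary}\label{C1}
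All solutions have the same gelation time
$$\Gamma=\sup\{t\geq0:\rho(S_t^\circ H(\one))\leq1\},$$
and they coincide on $[0,\Gamma]$. We have $\Gamma>0$ if and only if $\rho(KH(\one))<\infty$. At every positive time $t\geq\Gamma$,
$$\rho(S_tH(\xi_t))=1\qquad\hbox{and}\qquad\langle c_t,|a|^2\rangle=\infty .$$
If the second moment is finite initially, it is finite for $t<\Gamma$.
\end{corollary}

\proof The classes of $S_tH(\xi_t)$ do not depend on $t>0$. The diagonal blocks are finite, and so continuous on $(0,\infty)$ by dominated convergence. Hence $\rho_t=\rho(S_tH(\xi_t))$ is continuous there.

By \eqref{perron}, $\xi$ is constant on any interval where $\rho_t<1$. On any interval where $\xi$ is constant, $\rho_t$ is either zero or strictly increasing. Thus $\rho_t$ cannot drop from $1$ to a smaller value, and $\xi$ cannot be constant on an interval where $\rho_t=1$. It follows that $\{t>0:\rho_t<1\}=(0,\Gamma)$.

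Up to time $\Gamma$, the pair $(\lambda,S)$ solves a smooth ODE, and $S=S^\circ$. Since $\rho_t\leq t\rho(KH(\one))$, and $S_t^\circ$ is comparable to $K$ for each $t>0$, the assertions on $\Gamma$ follow.

Finally, differentiating $P=\nabla g_0(x+SP,y)$ and iterating gives
$$\nabla^2G_S(\lambda,1)=\sum_{n\geq0}H(\xi)\big(SH(\xi)\big)^n.$$
This matrix has an infinite entry when $\rho_t=1$. It is finite when $\rho_t<1$ and $H(\one)$ is finite. \QED

\begin{corollary}\label{C2}
Every solution converges in $\ell^1(\N^d\times\N^*)$ as $t\to\infty$. If $\mu(e_i)>0$ for all $i$, then $S_t$ has a finite limit, and $c_\infty(a,m)=\lambda_\infty^a\gamma_{S_\infty}(a,m)$. If moreover $\Gamma<\infty$, then $\rho(S_\infty H(\xi_\infty))=1$.
\end{corollary}

\proof We have $\frac{\rd}{\rd t}\langle c_t,1\rangle=-\frac12A\cdot KA$ and $\sum_{a,m}|\dot c_t(a,m)|\leq\frac32A\cdot KA$. So $c$ has finite variation in $\ell^1$. The bound $S_{ij}\mu(e_j)\leq\xi_i\leq1$ shows that $S_\infty$ is finite and that $\xi_\infty$ has positive coordinates. It remains to pass to the limit in \eqref{formula} and in Corollary \ref{C1}. \QED

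\section{Uniqueness after gelation}

We now compare two solutions with the same initial data. Quantities attached to the second one carry a tilde. We write $\Delta u=u-\tilde u$ and $\bar u=(u+\tilde u)/2$, so that $\Delta(uv)=\bar u\Delta v+\bar v\Delta u$.

\subsection{Positive times}

Fix $T>0$ and consider the classes of $M=S_TH(\xi_T)$. A class $J$ is called \emph{critical} if $\rho(M_{JJ})=1$. The symmetry of $S$ and $H$ keeps such classes apart.

\begin{lemma}\label{L4}
No critical class lies below another one.
\end{lemma}

\proof We have $j\to l$ if and only if $K_{jk}>0$ and $H_{kl}>0$ for some $k$, which we call an intermediate of this step. If $j_0\to\cdots\to j_n$ has intermediates $k_1,\ldots,k_n$, then $k_n\to\cdots\to k_1$ is a path with intermediates $j_{n-1},\ldots,j_1$. This reversal sends closed paths to closed paths, and preserves the product of the entries of $S$ and $H$ along them.

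Let $J$ be critical. Any two steps inside $J$ lie on a common closed path, so all their intermediates belong to one class $J^*$, and $J^{**}=J$. The powers of $M_{JJ}$ and $M_{J^*J^*}$ have the same traces, so $J^*$ is critical too.

By $(*)$, some initial particle has two arms with types in $J$. That is, $H_{ll'}>0$ for some $l,l'\in J$. Now $l$ is an intermediate of a step starting from some $k\in J^*$, and therefore $k\to l'$. So $J$ can be reached from $J^*$. Exchanging their roles, we get $J^*=J$.

Finally, take a path from $J$ to a critical class $J'$, with first step inside $J$ and last step inside $J'$. Its reversal leads from $J'^*=J'$ to $J^*=J$. Hence $J=J'$. \QED

\begin{lemma}\label{L5}
Two solutions that coincide on $[0,T]$ for some $T>0$ coincide on $[0,\infty)$.
\end{lemma}

\proof By continuity, it suffices to show that they coincide on $[T,T+\delta]$ for some $\delta>0$. We fix a small $\delta_0$ and take $\delta\leq\delta_0$. The constants implicit in $\lesssim$, and the small constant $\alpha>0$, do not depend on $\delta$, on $t\leq T+\delta_0$, or on the level $h$ below. Put
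$$\theta_t=\xi_T-\xi_t,\qquad q(\theta)=\nabla g(\xi_T)-\nabla g(\xi_T-\theta),$$
so that by \eqref{perron},
\begin{equation}\label{theta}
\theta_t=\int_T^tS_u\,\rd q(\theta_u),\qquad S_Tq(\theta_t)\leq\theta_t\leq S_tq(\theta_t).
\end{equation}
Since $q$ need not be Lipschitz, we measure the differences by
$$\sigma=\sup_{[T,T+\delta]}|\Delta S|,\qquad D_j=\sup_{h>0}\frac1h\int_T^{T+\delta}|\Delta(\theta_j\wedge h)|\,\rd t .$$

Let $\varphi$ be a sum of coordinates of $q$, possibly with some variables set to $0$ and possibly truncated at some level. Then $\varphi$ is non-decreasing, $\varphi(0)=0$, and each partial derivative is non-increasing in all the variables. Consequently
\begin{equation}\label{sub}
|\Delta\varphi(\theta)|\leq\sum_l|\Delta\varphi(\theta_le_l)|,\qquad\int_T^{T+\delta}|\Delta\varphi(\theta_le_l)|\,\rd t\leq D_l\,\sup\varphi .
\end{equation}
The first bound is obtained by changing one coordinate at a time. The second holds because the concave function $x\mapsto\varphi(xe_l)$ is a mixture of the functions $x\wedge h$.

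We claim that $D_j\lesssim\sigma$ for all $j$. Granting this, \eqref{sub} gives $\int_T^{T+\delta}|\Delta p|\,\rd t\lesssim\sigma$. By \eqref{sys} and Gronwall's lemma, $|\Delta\lambda|\lesssim\sigma$ on $[T,T+\delta]$, whence $\sigma\lesssim\delta\sigma$. So for small $\delta$ we get $\sigma=0$ and $\Delta\lambda=0$, as required.

We prove the claim class by class, starting from the bottom. Given a class $J$, let $J_-$ be the set of types below it, and let $N=\{k:K_{jk}>0\hbox{ for some }j\in J\}$. For $k\in N$, the function $q_k$ depends only on $\theta_J$ and $\theta_{J_-}$, and $H_{kl}(\xi_T)<\infty$ for $l\in J$.

\medskip\noindent{\it Non-critical classes.} For small $\delta_0$, the matrix $M'=(S_{T+\delta_0}H(\xi_T))_{JJ}$ has spectral radius less than $1$. Define
$$b(\theta)=\sum_{k\in N}q_k(0,\theta_{J_-}),\qquad b_t=b(\theta_t).$$
For $k\in N$ we have $q_k(\theta)\leq\sum_{l\in J}H_{kl}(\xi_T)\theta_l+b(\theta)$. So the upper bound in \eqref{theta} yields $|\theta_J|\lesssim b$. The lower bound yields $b\lesssim\theta_j$ for some $j\in J$, and also $\theta_l\lesssim\theta_j$ whenever $j\to l$ inside $J$. Therefore
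\begin{equation}\label{comp}
\alpha b_t\leq\theta_j(t)\lesssim b_t\quad(j\in J),\qquad q_k(\theta_t)\lesssim b_t\quad(k\in N).
\end{equation}

Integration by parts in \eqref{theta} gives
$$\Delta\theta_t=S_t\Delta q(\theta_t)-\int_T^t\dot S_u\Delta q(\theta_u)\,\rd u+\int_T^t\Delta S_u\,\rd q(\tilde\theta_u).$$
For $k\in N$, we have $|\Delta q_k(\theta)|\leq\sum_{l\in J}H_{kl}(\xi_T)|\Delta\theta_l|+\beta$, where $\beta=\sum_{l\in J_-}|\Delta b(\theta_le_l)|$. Inverting $I-M'$ and applying Gronwall's lemma, we obtain for $t\leq T+\delta$
$$|\Delta\theta_J(t)|\lesssim\beta_t+\int_T^t\beta_u\,\rd u+\sigma\tilde b_t .$$

Let $\beta^h$ be defined as $\beta$, with $b\wedge h$ in place of $b$. Then for $j\in J$,
$$|\Delta(\theta_j\wedge\alpha h/2)(t)|\lesssim\beta^h_t+\int_T^t\beta^h_u\,\rd u+\sigma h .$$
Indeed, if $b_t$ and $\tilde b_t$ are both at most $h$, then $\beta=\beta^h$ on $[T,t]$. If both are at least $h/2$, the left-hand side vanishes by \eqref{comp}. In the remaining case, $\beta_t^h\geq|\Delta(b\wedge h)|\geq h/2$ by \eqref{sub}. Integrating in $t$ and using \eqref{sub} again, we conclude that $D_j\lesssim\sigma+\sum_{l\in J_-}D_l$.

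\medskip\noindent{\it Critical classes.} By Lemma \ref{L4}, all classes below $J$ are non-critical. By \eqref{comp} and induction, $\theta$ and $\tilde\theta$ vanish on $J_-$ during $[T,T+\delta_0]$. So \eqref{perron} gives the closed equation
$$\rd\theta_J=M(t,\theta_J)\,\rd\theta_J,\qquad M(t,\theta_J)=\big(S_tH(\xi_T-\theta)\big)_{JJ}.$$
As in the proof of Corollary \ref{C1}, the spectral radius of $M(t,\theta_J(t))$ stays equal to $1$, and $s=\sum_{j\in J}\theta_j$ is strictly increasing in $t$. Let $t(s)$ be the inverse function and $\vartheta(s)=\theta_J(t(s))$. Then for almost every $s$, the derivative $\vartheta'(s)$ is the Perron vector of $M(t(s),\vartheta(s))$, normalized to have sum $1$.

For small $\delta_0$, all the matrices involved are close to the irreducible matrix $M(T,0)$. So their Perron roots and vectors are Lipschitz functions of their entries, and $\vartheta_j(s),\tilde\vartheta_j(s)\geq\alpha s$.

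Let $s_1$ be the larger of the two values of $s$ at time $T+\delta$. Take $\delta$ so small that both solutions reach $s_1$ before time $T+\delta_0$. We compare them at equal values of $s\leq s_1$. Extending vectors by $0$ outside $J$, set
$$\eta(s)=\sum_{k\in N,\,l\in J}|\Delta H_{kl}(\xi_T-\vartheta(s))|,\qquad\phi(s)=\sum_{k\in N,\,l\in J}H_{kl}(\xi_T-\alpha s\one_J).$$
The derivatives of $H$ are non-decreasing, so $\eta(s)\lesssim|\phi'(s)|\,|\Delta\vartheta(s)|$. Moreover $\phi$ is finite, convex and non-increasing. Hence $\phi'$ is integrable and $s\phi'(s)$ is bounded.

Suppose for instance that $t(s)\leq\tilde t(s)$, so that $t(s)\leq T+\delta$. The spectral radius of $\tilde M(t(s),\tilde\vartheta(s))$ differs from $1$ by $O(\sigma+\eta(s))$. Replacing $t(s)$ by $\tilde t(s)$ brings it to $1$, and multiplies it by at least $1+\alpha(\tilde t(s)-t(s))$. Thus $|\Delta t(s)|\lesssim\sigma+\eta(s)$, and therefore
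$$|\Delta\vartheta'(s)|\lesssim\sigma+|\phi'(s)|\,|\Delta\vartheta(s)|.$$
Gronwall's lemma now gives
$$|\Delta\vartheta(s)|\lesssim\sigma s,\qquad\hbox{and then}\qquad|\Delta t(s)|\lesssim\sigma .$$

Finally, put $F=\vartheta_j\wedge h$ and $\tilde F=\tilde\vartheta_j\wedge h$. Both equal $h$ for $s\geq h/\alpha$, so $|F-\tilde F|\lesssim\sigma h$ on $[0,s_1]$. By Fubini's theorem,
$$\int_T^{T+\delta}|F(s(t))-F(\tilde s(t))|\,\rd t\leq\int_0^{s_1}|\Delta t(s)|\,\rd F(s)\lesssim\sigma h .$$
Together these two bounds give $D_j\lesssim\sigma$. \QED

\subsection{Instantaneous gelation}

When $\Gamma=0$, we still have to show that solutions do not separate at time $0$. We work under the following condition.
\begin{quote}
{\bf (H)} For every $j$ with $\langle c_0,a_j^2\rangle=\infty$, there is a type $i$, possibly equal to $j$, such that $K_{ij}>0$ and $\langle c_0,a_i(a_i-1)\rangle>0$.
\end{quote}
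For such a pair, $1\geq\rho(SH(\xi))\geq S_{ij}\sqrt{H_{ii}(\xi)H_{jj}(\xi)}$, and $H_{ii}(\xi_t)$ is bounded away from $0$ on bounded time intervals. By the Cauchy--Schwarz inequality, $H(\xi_t)$ is thus finite for $t>0$, and
\begin{equation}\label{apriori}
\sum_a\mu(a)|a|^2\xi_t^a=O(t^{-2})\qquad\hbox{as }t\to0 .
\end{equation}

Call $(S,\xi)$ a \emph{state} for $g$ if $\lambda=\xi-S\nabla g(\xi)$ has positive coordinates and $\rho(SH(\xi))\leq1$. Consider two states whose matrices have the same zero entries. With $p=\nabla g(\xi)$ and $B_{ij}=S_{ij}p_ip_j$, define
$$\Psi=\sum_i\Delta(\lambda_ip_i)\,\Delta\log\lambda_i+\frac12\sum_{i,j:\,S_{ij}>0}\Delta B_{ij}\,\Delta\log S_{ij}.$$
The next proof shows that $\Psi$ is a symmetrized relative entropy between two measures on trees.

\begin{lemma}\label{L6}
We have $\Psi\geq\sum_a\mu(a)\,\Delta(\lambda^a)\,\Delta\log(\lambda^a)\geq0$.
\end{lemma}

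\proof Expand $G_S(\lambda,1)$ as a sum of positive monomials $f$ in the variables $\lambda_i$ and $S_{ij}$, $i\leq j$. By Lemmas \ref{L2} and \ref{L3}, the sum of the $f$ weighted by their degree in $\lambda_i$ is $\lambda_ip_i$. Weighted by their degree in $S_{ij}$, it is $B_{ij}$ for $i<j$ and $B_{ii}/2$ for $i=j$. Hence $\Psi=\sum_f\Delta f\,\Delta\log f$. All terms are nonnegative, and we keep those coming from $n=1$ in \eqref{trees}. \QED

\begin{lemma}\label{L7}
Assume {\rm (H)}. Along two solutions, $\rd\Psi\leq-\Delta A\cdot K\Delta A\,\rd t$ on $(0,\infty)$.
\end{lemma}

\proof Sums over $i,j$ are restricted to $K_{ij}>0$. Put $\kappa_{ij}=\dot S_{ij}/S_{ij}$, so that $\kappa_{ij}B_{ij}=K_{ij}A_iA_j$. We have $\rd\log\lambda=-KA\,\rd t$, $\rd\log S_{ij}=\kappa_{ij}\rd t$, and
$$\rd A_i=-\sum_j\kappa_{ij}B_{ij}\,\rd t+\lambda_i\,\rd p_i,\qquad\rd B_{ij}=\kappa_{ij}B_{ij}\,\rd t+S_{ij}(p_i\,\rd p_j+p_j\,\rd p_i).$$
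Since $\Delta\log\kappa_{ij}=\Delta\log\lambda_i+\Delta\log\lambda_j-\Delta\log S_{ij}$, the coefficient of $\rd t$ in $\rd\Psi$ is
$$-\Delta A\cdot K\Delta A+\frac12\sum_{i,j}\Big(\Delta B_{ij}\Delta\kappa_{ij}-\Delta(\kappa_{ij}B_{ij})\Delta\log\kappa_{ij}\Big).$$
Each summand has the form
$$B(\Delta\kappa-\kappa\Delta\log\kappa)-\tilde B(\Delta\kappa-\tilde\kappa\Delta\log\kappa),$$
which is nonpositive because $\tilde\kappa\Delta\log\kappa\leq\Delta\kappa\leq\kappa\Delta\log\kappa$.

The term in $\rd p$ is $b\cdot\rd p$, where $b_i=\lambda_i\Delta\log\lambda_i+\sum_jS_{ij}p_j\Delta\log S_{ij}$. Put $\zeta_i=\xi_i\Delta\log\xi_i$. Jensen's inequality, applied to the sums $\xi_i=\lambda_i+\sum_jS_{ij}p_j$ and $p_j=\sum_a\mu(a)a_j\xi^{a-e_j}$, gives
$$\zeta_i\leq b_i+\sum_jS_{ij}p_j\Delta\log p_j,\qquad p_j\Delta\log p_j\leq(H(\xi)\zeta)_j .$$
So $b\geq\zeta-SH(\xi)\zeta$. As $\rd p\leq0$, and $\rd p=H(\xi)S\,\rd p$ by \eqref{perron}, we get
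$$b\cdot\rd p\leq(\zeta-SH(\xi)\zeta)\cdot\rd p=0.$$
The term in $\rd\tilde p$ is nonpositive by symmetry. \QED

If $K$ is positive semidefinite, Lemma \ref{L7} says that $\Psi$ is non-increasing. In general, as in the mating model, $\Psi$ may grow. To control its growth, we subtract the contribution of the particles with few arms.

\begin{lemma}\label{L8}
Under {\rm (H)}, any two solutions coincide in a neighborhood of $t=0$.
\end{lemma}

\proof All asymptotics are as $t\to0$. Set
$$w=\Delta\log\lambda,\qquad z=tK\Delta p,\qquad V=\int_0^t|\Delta p|\,\rd s,\qquad U=V+t|\Delta p|.$$
By continuity of $p$, we have $U=o(t)$. Also $\lambda$ and $\xi$ are $\one+O(t)$, and $S_{ij}=tK_{ij}(1+O(t))$. From $\dot w=-K\Delta A$ and Gronwall's lemma we get $w=O(V)$, and hence $\Delta\log S_{ij}=O(V)$. Therefore
\begin{equation}\label{dxi}
\Delta\xi=\Delta\lambda+\bar S\Delta p+(\Delta S)\bar p=w+z+O(tU).
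\end{equation}

Fix $\varepsilon>0$ and split $\mu=\mu^\flat+\mu^\sharp$, where $\mu^\flat$ is the restriction of $\mu$ to a finite set and $\sum_a|a|\mu^\sharp(a)\leq\varepsilon$. Split $g=g^\flat+g^\sharp$ accordingly. A quantity is called \emph{negligible} if its modulus is at most $(C\varepsilon+o(1))U^2$, and $\approx$ denotes equality up to a negligible term. The constants $C$ and $\alpha>0$ do not depend on $\varepsilon$, whereas $o$ and $O$ may. Define
$$L=\nabla^2g^\flat(\one),\qquad Q=\sum_a\mu^\flat(a)\,aa^{\top},\qquad r=\Delta\nabla g^\sharp(\xi),$$
$$E=\Psi-w\cdot Qw,\qquad Z=\Delta A-Qw .$$
Then $|Q-L-{\rm diag}(A_0)|\leq C\varepsilon$, and since $g^\flat$ is a polynomial,
\begin{equation}\label{dp}
\Delta p=r+L\Delta\xi+O(tU).
\end{equation}
Lemmas \ref{L6} and \ref{L7}, with $\dot w=-K\Delta A$, give
\begin{equation}\label{dE}
E\geq-O(tV^2),\qquad\rd E\leq\big(-Z\cdot KZ+Qw\cdot KQw\big)\rd t=\big(-Z\cdot KZ+O(U^2)\big)\rd t .
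\end{equation}

\medskip\noindent{\it Step 1: expansions of $E$ and $Z\cdot KZ$.} Using $\bar u\,\Delta\log u=\Delta u\,(1+O((\Delta\log u)^2))$ for $u=\lambda_i$ and $u=S_{ij}$, we find
$$\Psi\approx\Delta p\cdot\big(\Delta\lambda+(\Delta S)\bar p\big)+w\cdot{\rm diag}(A_0)w .$$
By \eqref{dxi}, it follows that $E\approx\Delta p\cdot\Delta\xi-\Delta p\cdot\bar S\Delta p-w\cdot Lw$. Next, \eqref{dp} and $\bar S\Delta p=z+O(tU)$ give
$$\Delta p\cdot\Delta\xi\approx r\cdot\Delta\xi+\Delta\xi\cdot L\Delta\xi,\qquad\Delta p\cdot\bar S\Delta p\approx r\cdot\bar Sr+2z\cdot L\Delta\xi .$$
Substituting $w=\Delta\xi-z+O(tU)$, we obtain
\begin{equation}\label{E}
E\approx r\cdot\Delta\xi-r\cdot\bar Sr-z\cdot Lz .
\end{equation}
Similarly, $\Delta A=\bar\Lambda\Delta p+{\rm diag}(A_0)w+o(U)$. Hence $Z=\bar\Lambda r+Lz+e$ with $|e|\leq(C\varepsilon+o(1))U$. Since $tK\bar\Lambda r=z+O(tU)$, we get
\begin{equation}\label{Z}
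tZ\cdot KZ\approx r\cdot\hat Sr+2z\cdot Lz,\qquad\hbox{where }\hat S=t\bar\Lambda K\bar\Lambda .
\end{equation}
Note that $\hat S_{ij}=tK_{ij}(1+O(t))$.

\medskip\noindent{\it Step 2: two lower bounds on $r\cdot\Delta\xi$.} Let $\Sigma$ be symmetric, with $0\leq\Sigma\leq S$ and $\Sigma\leq\tilde S$. Then $(\Sigma,\xi)$ and $(\Sigma,\tilde\xi)$ are states for $g^\sharp$. The corresponding vectors $\lambda^\sharp$ lie in $[\frac12,1]^d$ for small $t$, and $\Delta\lambda^\sharp=\Delta\xi-\Sigma r$ has modulus at most $CU$. Expand their entropy $\Psi^\sharp$ as in Step 1. Since $|\nabla g^\sharp|\leq\varepsilon$, Lemma \ref{L6} gives
\begin{equation}\label{pos}
0\leq\Psi^\sharp\approx r\cdot\Delta\xi-r\cdot\Sigma r .
\end{equation}
For $\Sigma=0$ we have $\Psi^\sharp=\sum_a\mu^\sharp(a)\Delta(\xi^a)\Delta\log(\xi^a)$. The inequality $(\Delta u)^2\leq(u+\tilde u)\Delta u\,\Delta\log u$, Cauchy--Schwarz and \eqref{apriori} then give
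$$\Big|\sum_a\mu^\sharp(a)\,a\,\Delta(\xi^a)\Big|^2\leq Ct^{-2}\Psi^\sharp .$$
The vector on the left has coordinates $\Delta(\xi_i\partial_ig^\sharp(\xi))$, so it equals $\Delta p+O(U)$. Thus, up to a negligible term,
\begin{equation}\label{coer}
r\cdot\Delta\xi\geq2\alpha t^2|\Delta p|^2 .
\end{equation}

\medskip\noindent{\it Step 3: a first estimate.} Add \eqref{E} and \eqref{Z}, and use \eqref{coer} together with $\bar S-\hat S=O(t^2)$. This yields $E+tZ\cdot KZ\geq-O(U^2)$. By \eqref{dE},
$$\rd(E/t)\leq O(U^2/t^2)\,\rd t=o(1)\,\rd t.$$
Since $E=O(V)=o(t)$, integration from $0$ gives
\begin{equation}\label{init}
\limsup_{t\to0}E/t^2\leq0 .
\end{equation}

\medskip\noindent{\it Step 4: conclusion.} The terms $z\cdot Lz$ cancel in the combination
$$2E+tZ\cdot KZ\approx\tfrac12\,r\cdot\Delta\xi+\tfrac32\big(r\cdot\Delta\xi-r\cdot\Sigma r\big),\qquad\Sigma=\tfrac23(2\bar S-\hat S).$$
Here $\Sigma_{ij}=\frac23tK_{ij}(1+O(t))$, so \eqref{pos} applies for small $t$. With \eqref{coer} and \eqref{dE}, we obtain
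$$t^3\,\rd(E/t^2)\leq\big(-\alpha t^2|\Delta p|^2+(C\varepsilon+o(1))U^2\big)\rd t .$$
Choose $\varepsilon$ with $C\varepsilon\leq\alpha/8$. For small $t$, the right-hand side is then at most $\frac\alpha2(V^2-t^2|\Delta p|^2)\,\rd t$. On the other hand,
$$t^3\,\rd(V^2/t^2)=(2tV|\Delta p|-2V^2)\,\rd t\leq(t^2|\Delta p|^2-V^2)\,\rd t .$$
So $(E+\frac\alpha2V^2)/t^2$ is non-increasing near $0$. By \eqref{init} and $V=o(t)$, it is nonpositive. As $E\geq-O(tV^2)$, this forces $V=0$ near $0$. Then $\lambda=\tilde\lambda$ and $S=\tilde S$ there. \QED

\subsection{Main result and examples}

\begin{theorem}\label{T2}
Suppose that $\rho(KH(\one))<\infty$, or that {\rm (H)} holds. Then \eqref{ODE} has a unique solution on $[0,\infty)$, and it is given by \eqref{sys} and \eqref{formula}. This applies in particular in each of the following cases:

\noindent{\rm (i)} $\langle c_0,|a|^2\rangle<\infty$, for any $d$ and $K$;

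\noindent{\rm (ii)} $K$ has a positive diagonal, for any $d$ and $c_0$;

\noindent{\rm (iii)} $d\leq2$, for any $K$ and $c_0$.
\end{theorem}

\proof Existence and the formula come from Theorem \ref{T1}. Two solutions coincide near $0$, by Corollary \ref{C1} under the first hypothesis and by Lemma \ref{L8} under the second. Lemma \ref{L5} then shows that they are equal.

In case (i), condition (H) is empty. In case (ii), which includes $d=1$, it holds with $i=j$. Suppose finally that $d=2$ and that (H) fails, say for $j=1$. Then $K_{11}=0$, so $K_{12}>0$, and no initial particle has two arms of type $2$. Hence $H_{22}=0$ and $H_{12}(\one)\leq\langle c_0,a_1\rangle$. The matrix $KH(\one)$ is then triangular with finite diagonal, so $\rho(KH(\one))<\infty$. \QED

\noindent{\bf Remark. } It is natural to expect uniqueness for every $d$, every $K$ and every $c_0$ with a finite mean number of arms. We have not proved this. The missing case is that in which $d\geq3$, gelation is instantaneous, and some type with infinite second moment binds only to types that occur at most once on each initial particle. There \eqref{apriori} is not available. Theorem \ref{T1} and its corollaries still hold, and Lemma \ref{L5} shows that two solutions could only separate at time $0$.

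\medskip
Consider first the symmetric model, with $K=1$, $A_0=1$ and initial particles of unit mass. Counting trees with prescribed degrees in \eqref{trees} gives, for $m\geq2$,
$$c_t(a,m)=\frac{(a+m-2)!}{a!\,m!}\,\lambda_t^aS_t^{m-1}\nu^{*m}(a+m-2).$$
Before gelation, $\lambda_t=1/(1+t)$ and $S_t=t/(1+t)$, and we recover \eqref{B}. Afterwards $S_t=1/g''(\xi_t)$, which gives the solution of \cite{NZ}.

Next consider the mating model, with $A_0=(n_1,n_2)$. Here $S=sK$ for a scalar function $s$, and
$$\dot s=\lambda_1\lambda_2,\qquad\lambda_1=\xi_1-s\,\partial_2g(\xi),\qquad\lambda_2=\xi_2-s\,\partial_1g(\xi).$$
Let $R=H_{12}+\sqrt{H_{11}H_{22}}$, which is the spectral radius of $KH$. By Corollary \ref{C1}, gelation occurs if and only if $R(\one)>\max(n_1,n_2)$, and then
$$\Gamma=\int_0^{1/R(\one)}\frac{\rd s}{(1-n_1s)(1-n_2s)} .$$
For $n_1=n_2=1$ this is the critical time of \cite{Normand}. The oriented model has $R(\one)=n_1$, and so never gels. After gelation, the unique solution satisfies
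$$s=1/R(\xi),\qquad\sqrt{H_{11}(\xi)}\,\rd\xi_1=\sqrt{H_{22}(\xi)}\,\rd\xi_2 .$$

Suppose further that $g_0(x,y)=y(g_1(x_1)+g_2(x_2))$, so that each initial particle has unit mass and arms of a single sex. Then the variables separate:
$$\int_{\xi_1}^1\sqrt{g_1''(x)}\,\rd x=\int_{\xi_2}^1\sqrt{g_2''(x)}\,\rd x .$$
Let $\nu_i$ be the measure with generating function $g_i'$. Counting bipartite trees gives, for all times and $m\geq2$,
$$c_t(a,m)=\lambda_t^as_t^{m-1}\sum_{\substack{m_1+m_2=m\\ m_1,m_2\geq1}}\frac{k_1!\,k_2!}{a_1!\,a_2!\,m_1!\,m_2!}\,\nu_1^{*m_1}(k_1)\,\nu_2^{*m_2}(k_2),$$
where $k_1=a_1+m_2-1$ and $k_2=a_2+m_1-1$.

Finally, take $g_1(x)=n_1x^3/3$ and $g_2(x)=n_2x^2/2$, so that particles with three male arms react with particles with two female arms. Put $\omega=\sqrt{2n_1/n_2}$. Gelation occurs exactly when $1<\omega<2$. Afterwards, in terms of $u=\sqrt{\xi_1}$,
$$s=\frac1{n_2\omega u},\qquad\lambda_1=\frac{u^3+2-3/\omega}{3u},\qquad\lambda_2=1-\frac{2\omega}3+\frac{\omega u^3}6 .$$
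As $t\to\infty$, the parameter $u$ decreases from $1$ to the first zero of $\lambda_1\lambda_2$. If $\omega<3/2$, the male arms are exhausted and free female arms remain. If $\omega>3/2$, the opposite happens. The threshold is therefore $n_1/n_2=9/8$. For $1<n_1/n_2<9/8$, the sex that is initially more abundant is the one that runs out, because the gel carries away its excess.

\end{document}
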